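\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\def\kk{\Bbbk}
\def\AA{\mathbb A}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\Ga{\mathbb G_{\mathrm a}}
\def\Gm{\mathbb G_{\mathrm m}}
\def\cB{\mathcal B}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
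\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}
\sloppy
\title[Automorphisms and Borel subgroups in every dimension]
{Automorphism groups and Borel subgroups of some flexible affine varieties in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove analogues of the theorems of Jung--van der Kulk and Rentschler for a series of smooth flexible affine varieties that includes every dimension $n\ge3$. The full automorphism group is an explicit amalgam, and it has at most two conjugacy classes of Borel subgroups. A second series gives, for every $n\ge4$, smooth factorial varieties whose automorphism group is infinitely transitive on an open subset and is abstractly isomorphic to $\kk*\kk$ or to $\kk*\ZZ/2\ZZ$. In the latter case all Borel subgroups are conjugate. The main tool is an inequality for the roots of an invariant of a $\Ga$-action.
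\end{abstract}
\keywords{Flexible variety, automorphism group, amalgam, Borel subgroup, locally nilpotent derivation}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. The automorphism group of an affine variety is an ind-group, and its maximal connected solvable subgroups are called Borel subgroups. In a linear algebraic group these subgroups form one conjugacy class. This remains true for $\Aut(\AA^2)$, see \cite{BEE16} and \cite{FP18}. Arzhantsev and Zaidenberg \cite{AZ25} showed that for a cyclic quotient of the plane there are either one or two classes.

These results rest on amalgam structures: the Jung--van der Kulk theorem for the plane, and its analogue \cite{AZ13} for toric surfaces. Similar descriptions exist for many other surfaces, see \cite{DG77} and \cite{BD11}. The closest to our subject are the Danielewski surfaces $uv=p(z)$, whose automorphisms were found by Makar-Limanov \cite{ML90}; see \cite{Dai03} for their $\Ga$-actions.

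Much less is known in higher dimensions. Let $\SAut(X)$ be the group generated by all $\Ga$-subgroups of $\Aut(X)$. The variety $X$ is \emph{flexible} if $\SAut(X)$ is transitive on the smooth locus. For $\dim X\ge2$ this action is then infinitely transitive \cite{AFKKZ13}. Automorphism groups have been computed for various varieties with few $\Ga$-actions, see e.g.\ \cite{AG17} and \cite{Gai21}. However, we know of no description in the literature of the full automorphism group of a flexible variety of dimension at least three. For $\AA^3$ and for the quadric $\SL(2,\kk)$ the natural generators give only a proper subgroup, see \cite{SU04} and \cite{LV13}. The general theory of Borel subgroups has been developed in \cite{CKRvS26} and \cite{CDR26}, and the conjugacy theorem fails for $\Aut(\AA^n)$ with $n\ge3$ by \cite[Corollary~1.5]{RUvS24}.

We show that the two-dimensional picture occurs in every dimension. Consider the vector-valued Danielewski equation
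\begin{equation}\label{eq:main}
B(u,v)+\ell(u)+\ell'(v)=p(z),\qquad u,v\in\AA^m,\quad z\in\AA^1,
\end{equation}
where $B\colon\kk^m\times\kk^m\to\kk^m$ is bilinear, $\ell$ and $\ell'$ are linear, and $p\in\kk[z]^m$ has large degree. We study two series of smooth rational varieties of dimension $m+1$, see Definition \ref{def:series}.
\begin{itemize}
\item The \emph{determinantal series} consists of the varieties \eqref{eq:main} with $m\ge3$ and sufficiently general $B$ and $p$.
\item The \emph{cyclic series} consists of free cyclic quotients of varieties $u_iv_i=p_i(z)$, $i=1,\dots,m$.
\end{itemize}
In both cases there are two commutative groups $U_1$ and $U_2$ of triangular automorphisms. The elements of $U_1$ fix $u$ and add to $z$ a polynomial in $u$. The group $U_2$ is defined in the same way using $v$.

\begin{thm}\label{thm:main}
Let $X$ belong to the determinantal or to the cyclic series.
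\begin{enumerate}
\item[$(a)$] We have $\SAut(X)=U_1*U_2$ and
\[\Aut(X)=(U_1*U_2)\rtimes H.\]
Here $H$ is a solvable linear algebraic group induced by affine transformations of $\AA^{2m+1}$. Its neutral component $T$ is a torus of dimension at most one.
\item[$(b)$] Every $\Ga$-subgroup of $\Aut(X)$ is conjugate to a subgroup of $U_1$ or $U_2$.
\item[$(c)$] The groups $\cB_i=U_i\rtimes T$ are Borel subgroups, and every connected solvable subgroup of $\Aut(X)$ is conjugate to a subgroup of $\cB_1$ or $\cB_2$.
\item[$(d)$] The normalizer of $\cB_i$ is a maximal solvable subgroup, and $\cB_i$ has finite index in it. Every non-solvable subgroup of $\Aut(X)$ contains a non-abelian free group.
\end{enumerate}
\end{thm}

The cyclic series supplies the flexible examples.

\begin{thm}\label{thm:flex}
The cyclic series contains varieties of every dimension $n\ge3$. All of them are smooth, rational and flexible, and have $T\simeq\Gm$. Their Borel subgroups form one conjugacy class if $n=3$, and two classes if $n\ge4$.
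\end{thm}

In the determinantal series the torus can be removed, and both cases found in \cite{AZ25} occur in each dimension.

\begin{thm}\label{thm:free}
For every $n\ge4$ there are smooth rational factorial complete intersections $X_n,X_n'\subset\AA^{2n-1}$ of dimension $n$ with the following properties.
\begin{enumerate}
\item[$(a)$] $\Aut(X_n)=U_1*U_2$ and $\Aut(X_n')=U_1*\ZZ/2\ZZ$, where each $U_i$ is the additive group of a polynomial ring in $n-1$ variables.
\item[$(b)$] Both groups act infinitely transitively on an open subset whose complement has codimension at least two.
\item[$(c)$] The Borel subgroups are the conjugates of the $U_i$. They form two conjugacy classes in $\Aut(X_n)$ and one class in $\Aut(X_n')$.
\item[$(d)$] The Borel subgroups are self-normalizing. They are exactly the maximal solvable subgroups without proper subgroups of finite index.
\end{enumerate}
\end{thm}

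Thus the theorems of Borel, Chevalley and Steinberg on Borel subgroups hold for $\Aut(X'_n)$ without modification.

Over an uncountable field, the abstract group $\Aut(\AA^n)$ characterizes $\AA^n$ among connected affine varieties \cite{CRX23}. On the other hand, non-isomorphic Danielewski surfaces can have isomorphic automorphism groups \cite{LR17}. It turns out that an infinitely transitive automorphism group need not determine even the dimension.

\begin{cor}\label{cor:dim}
All the groups $\Aut(X_n)$, $n\ge4$, are isomorphic to the free product $(\kk,+)*(\kk,+)$. The isomorphisms between them can be chosen to map algebraic subgroups isomorphically onto algebraic subgroups.
\end{cor}

The article is organized as follows. In Section \ref{sec:prelim} we define the two series and degenerate their coordinate rings to a bigraded algebra. Section \ref{sec:graded} contains the main estimate, Proposition \ref{prop:key}. It forces a homogeneous invariant of a $\Ga$-action, viewed as a polynomial in $z$, to have a root of high multiplicity. In Section \ref{sec:amalgam} this root yields a triangular automorphism that simplifies the action, and we obtain the amalgam structure. Section \ref{sec:geometry} treats flexibility, factoriality and the group $H$. The proofs of the theorems above are completed in Section \ref{sec:Borel}.

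The use of leading forms and Newton polygons of invariants comes from Rentschler \cite{Ren68} and Makar-Limanov, see \cite{HML00}. Estimating degrees through differential forms is the idea of the Shestakov--Umirbaev inequality, in the form given by Kuroda \cite{Kur08} and V\'en\'ereau \cite{Ven11}. Lemma \ref{lem:Izumi} is a variant of the classical bound of a valuation by the product of its log discrepancy and a multiplicity.

\section{Preliminaries on vector-valued Danielewski equations}\label{sec:prelim}

\subsection{The two series}

\begin{nota}
Let $m\ge2$, and let $B,\ell,\ell',p$ be as in \eqref{eq:main}. Let $N=\deg p$, and let $e\in\kk^m\setminus\{0\}$ be the leading coefficient of $p$. Put $\Phi(u,v)=B(u,v)+\ell(u)+\ell'(v)$ and
\[R=\kk[u,v,z]/(\Phi(u,v)-p(z)),\qquad R_0=\kk[u,v,z]/(B(u,v)-z^Ne),\qquad Y=\Spec R.\]
Define square matrices $M(u)$ and $M'(v)$ by $B(u,v)=M(u)v=M'(v)u$. We set
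\[f=\det M(u),\quad g=\det M'(v),\quad \tilde f=\det(M(u)+\ell'),\quad \mu(u)=\adj(M(u))\,e.\]
We regard automorphisms of $Y$ as automorphisms of $R$, and abbreviate ``locally nilpotent derivation'' to LND. See \cite{Fre17} for the basic properties of LNDs.
\end{nota}

\begin{defi}\label{def:series}
We consider the following two kinds of data. Each comes with a finite group $\Gamma\subset\Aut(Y)$ and a constant $C$.
\begin{enumerate}
\item[(D)] \emph{Determinantal data.} Here $m\ge3$, and the subschemes
\[V=\{B(u,v)=0\}\ \subset\ Z=\{B(u,v)\in\kk e\}\ \subset\ \PP^{m-1}\times\PP^{m-1}\]
are smooth of dimensions $m-2$ and $m-1$. The maps $\ell,\ell'$ are arbitrary, and the non-leading coefficients of $p$ are general. We put $\Gamma=1$ and $C=\binom{2m-3}{m-1}$.
\item[(C)] \emph{Cyclic data.} Let $\zeta$ and $\xi$ be primitive roots of unity of orders $m$ and $m^2$. The equations are
\[u_iv_i=p_i(z):=P(\zeta^iz),\qquad i\in\ZZ/m\ZZ,\]
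where $P\in\kk[z]$ and $\prod_ip_i$ has only simple roots. The group $\Gamma$ is generated by
\[\sigma\colon\quad u_i\mapsto\xi u_{i+1},\quad v_i\mapsto\xi^{-1}v_{i+1},\quad z\mapsto\zeta z.\]
We put $C=1$.
\end{enumerate}
In both cases we require $N\ge mC$. The varieties $X=Y/\Gamma$ form the \emph{determinantal} and the \emph{cyclic series}, respectively.
\end{defi}

\begin{rems}\label{rem:data}
1. By Bertini's theorem, a general $B$ satisfies the smoothness conditions of (D). So does a general symmetric $B$, since the symmetric bilinear forms have no common zero on $\PP^{m-1}\times\PP^{m-1}$. The generality of $p$ is needed only from Subsection \ref{ss:det} on.

2. In case (C), all eigenvalues of $\sigma$ on the span of the $u_i$ are primitive roots of unity of order $m^2$. Hence $\Gamma\simeq\ZZ/m^2\ZZ$ acts freely on $\Spec\kk[u]\setminus\{0\}$.

3. Both kinds of data are stable under exchanging $u$ and $v$. So every statement below has a symmetric counterpart.
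\end{rems}

\begin{lem}\label{lem:R0}
\leavevmode
\begin{enumerate}
\item[$(a)$] The form $f$ is squarefree of degree $m$, and $\Gamma$ is transitive on the components of $\{f=0\}$. In case {\rm(D)}, the varieties $Z$ and $V$ are irreducible, and the first projection maps them birationally onto $\PP^{m-1}$ and $\{f=0\}$.
\item[$(b)$] The algebra $R_0$ is a complete intersection domain of dimension $m+1$. It embeds in $\kk(u)[z]$ via $v=z^N\mu(u)/f(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In case (C) we have $f=\prod u_i$. In case (D), $Z$ and $V$ are smooth complete intersections of ample divisors and have positive dimension, so they are irreducible. The fibre of $V$ over $u$ is $\PP(\ker M(u))$. Since $\dim V=m-2$, we get $f\ne0$, and $V\to\{f=0\}$ is birational. Let $L_1,L_2$ be the hyperplane classes of the two factors. The image of $V$ has degree $L_1^{m-2}(L_1+L_2)^m=m$, so $f$ is irreducible. Finally, $Z\to\PP^{m-1}$ is an isomorphism over $\{f\neq0\}$.

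(b) The scheme $\Spec R_0$ is finite over $\{B(u,v)\in\kk e\}\subset\AA^{2m}$. On the latter, the zero set of $f$ has dimension at most $m$. Indeed, in case (C) it lies in $\{u_iv_i=0\ \forall i\}$. In case (D) it lies in the union of $\{u=0\}$, $\{v=0\}$ and a $\Gm^2$-bundle over a proper closed subset of $Z$.

Every component of $\Spec R_0$ has dimension at least $m+1$, so it meets $\{f\ne0\}$. Moreover, $R_0[1/f]=\kk[u,z][1/f]$. Thus $\Spec R_0$ is an irreducible and generically reduced complete intersection. Hence it is integral.
\end{proof}

\subsection{Degrees and leading forms}
Give $u_i$, $v_i$ and $z$ the bidegrees $(1,0)$, $(0,1)$ and $(1/N,1/N)$, and compare bidegrees componentwise. The algebra $R_0$ is bigraded. In $\kk(u)[z]$, an element of $R_0$ of bidegree $(a,b)$ has the form $c(u)z^{Nb}$, where $c$ is homogeneous of degree $a-b$.

Fix a set $\cM$ of monomials in $u,v,z$ that is a basis of $R_0$. The equations of $R$ differ from those of $R_0$ by terms of smaller bidegree. By induction on the bidegree we obtain:
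\begin{itemize}
\item[$(*)$] every monomial is equal in $R$ to its expansion in $R_0$ plus a combination of elements of $\cM$ of smaller bidegree.
\end{itemize}
For a nonzero combination $F$ of elements of $\cM$, let $a(F)$ and $b(F)$ be the maxima of the first and of the second coordinates of the bidegrees of its terms.

\begin{lem}\label{lem:basis}
The set $\cM$ is a basis of $R$. The algebra $R$ embeds in $\kk(u)[z]$ via $v=(M(u)+\ell')^{-1}(p(z)-\ell(u))$, and under this embedding $\deg_zF=Nb(F)$.
\end{lem}

\begin{proof}
By $(*)$, the set $\cM$ spans $R$. The image in $\kk(u)[z]$ of a monomial $u^iv^jz^l$ of bidegree $(a,b)$ has degree at most $Nb$ in $z$. Its coefficient of $z^{Nb}$ is $u^i((M+\ell')^{-1}e)^j$. Up to a rational function of degree less than $a-b$, this equals the coefficient $u^i(M^{-1}e)^j$ of the same monomial in $R_0$.

Let $F$ be a nonzero combination of elements of $\cM$. Among its terms with maximal $b$, take those with maximal $a$. Their sum is nonzero in $R_0$. Hence the coefficient of $z^{Nb(F)}$ in the image of $F$ is nonzero. All the assertions follow.
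\end{proof}

In particular, $a(\cdot)$ and $b(\cdot)$ are additive on products, $R\cap\kk(u)=\kk[u]$, and $\kk[u]\cap\kk[v]=\kk$.

For a rational $\lambda>0$, assign to the bidegree $(a,b)$ the weight $a+\lambda b$. Thus $u_i$, $v_i$ and $z$ have weights $1$, $\lambda$ and
\[\kappa=(1+\lambda)/N.\]
For $F\in R\setminus\{0\}$ let $\wt_\lambda F$ be the largest weight of a term of $F$. Let $F_\lambda\in R_0$ be the sum of the terms of this weight. By $(*)$, the graded algebra associated with this filtration of $R$ is $R_0$. Since $R_0$ is a domain, $\wt_\lambda$ is additive on products.

\subsection{Triangular automorphisms}
The derivation $D_1=\tilde f\,\partial/\partial z$ of $\kk(u)[z]$ satisfies $D_1v=\adj(M(u)+\ell')\,p'(z)$. So it restricts to an LND of $R$ with kernel $\kk[u]$.

\begin{lem}\label{lem:triang}
\leavevmode
\begin{enumerate}
\item[$(a)$] The LNDs of $R$ that vanish on $\kk[u]$ are the $hD_1$ with $h\in\kk[u]$.
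\item[$(b)$] Let $h\in\kk[u]\setminus\{0\}$ have top homogeneous part $\bar h$. Put $\psi=\exp(hD_1)$, $\kappa=m+\deg h$ and $\lambda=N\kappa-1$. Then for every nonzero $F\in R$ we have $b(\psi F)=b(F)$, $\wt_\lambda\psi F=\wt_\lambda F$, and
\[(\psi F)_\lambda=F_\lambda(u,z+f\bar h)\quad\text{in }\kk(u)[z].\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Such an LND has the form $D=q\,\partial/\partial z$ with $q\in\kk(u)\cap R=\kk[u]$. The entries of $Dv$ have degree less than $N$ in $z$. By Lemma \ref{lem:basis} they lie in $\kk[u,z]$. Their coefficients of $z^{N-1}$ show that $\tilde f$ divides the vector $q\adj(M+\ell')e$. In case (C) this says that every $u_i$ divides $q$. In case (D), $\tilde f$ is irreducible because its top form $f$ is, and $\adj(M+\ell')e$ is a nonzero vector of degree less than $m$. In both cases $\tilde f$ divides $q$.

(b) The derivation $hD_1$ sends $z$ to an element of weight $\kappa$. It sends $v_i$ to an element of weight at most $(\kappa-m)+(m-1)+(N-1)\kappa=\lambda$. So it preserves the filtration, and it induces $f\bar h\,\partial/\partial z$ on $R_0$. This gives the last two assertions. The first follows from Lemma \ref{lem:basis}.
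\end{proof}

\begin{nota}
Let $U_1$ be the group of all $\exp(hD_1)$, $h\in\kk[u]$, that commute with $\Gamma$. The condition means that $h$ is a semi-invariant of $\Gamma$ with a certain character. Every character occurs in $\kk[u]$, so $U_1\neq1$. We define $D_2$ and $U_2$ symmetrically, and put $E=\langle U_1,U_2\rangle$.
\end{nota}

\section{Locally nilpotent derivations of the graded algebra}\label{sec:graded}

Throughout this section, $D$ is a nonzero LND of $R_0$ that commutes with $\Gamma$.

\subsection{Degrees of differential forms}
Let $K$ be the fraction field of $\ker D$. The localization of $R_0$ at $\ker D\setminus\{0\}$ is a polynomial ring $K[t]$. Put $\delta=\deg_t$. This function is $\Gamma$-invariant and nonnegative on $R_0\setminus\{0\}$. It vanishes on $\ker D\setminus\{0\}$.

Let $\bar L$ be the algebraic closure of $L=K(t)=\kk(u,z)$ in the field of Puiseux series in $t^{-1}$ over $\bar K$. The degree $\delta$ extends to $\bar L$. Choose a transcendence basis $y_1,\dots,y_m$ of $K/\kk$. The exterior products of $dt/t,dy_1,\dots,dy_m$ form a basis of the differential forms of $\bar L/\kk$. For such a form $\theta$, let $\delta(\theta)$ be the maximal degree of its coefficients in this basis. The derivations $t\,\partial/\partial t$ and $\partial/\partial y_j$ act termwise on Puiseux series and do not raise the degree. Therefore
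\begin{equation}\label{eq:forms}
\delta(F\theta)=\delta(F)+\delta(\theta),\qquad\delta(dF)\le\delta(F),\qquad\delta(\theta\wedge\theta')\le\delta(\theta)+\delta(\theta').
\end{equation}

Consider the forms
\[\Omega=\frac1f\sum_{i=1}^m(-1)^{i-1}u_i\,du_1\wedge\dots\wedge\widehat{du_i}\wedge\dots\wedge du_m,\qquad
\omega=\frac{dz\wedge du_1\wedge\dots\wedge du_m}{f}.\]
The first is a rational form on $\PP^{m-1}$ with divisor $-\{f=0\}$. We put
\[A=-\delta(\Omega).\]

\begin{lem}\label{lem:radius}
If $\varphi\in\bar L$ is algebraic over $\kk(u)$, then $\delta(z-\varphi)\ge1+A$.
\end{lem}

\begin{proof}
Up to sign, $\omega$ is the Poincar\'e residue form of the complete intersection $\Spec R_0$. So it has neither zeros nor poles on the smooth locus. Since $K[t]$ is a regular localization of $R_0$, it follows that $\omega\in K^*\,dt\wedge dy_1\wedge\dots\wedge dy_m$. Thus $\delta(\omega)=1$. Now apply \eqref{eq:forms} to the identity $\omega=d(z-\varphi)\wedge(du_1/u_1)\wedge\Omega$.
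\end{proof}

\begin{lem}\label{lem:Izumi}
We have $A\ge0$, and every nonzero homogeneous $h\in\kk[u]$ satisfies
\[\delta(h)\ge\deg h\cdot\Bigl(\frac{\delta(f)}m-CA\Bigr).\]
\end{lem}

\begin{proof}
Put $\alpha=\max_i\delta(u_i)$, so that $\delta(f)\le m\alpha$. We will show that $A\ge0$ and that
\begin{equation}\label{eq:Izumi}
\delta(h)\ge\deg h\cdot(\alpha-CA)\qquad\text{if } f\nmid h.
\end{equation}
This suffices, since the required inequality then holds for $f$ as well, and it is preserved under products.

Consider first case (D). By adjunction $K_Z+V\sim0$, so there is a rational $(m-1)$-form on $Z$ with divisor $-V$. On $\PP^{m-1}$ its divisor is $-\{f=0\}$, so it is proportional to $\Omega$.

The valuation $-\delta$ has a centre on the projective variety $Z$. Choose a closed point $x$ in the closure of the centre. Then $\delta\le0$ on $\mathcal O_{Z,x}$, and $\delta=0$ on its units. Take local coordinates $x_1,\dots,x_{m-1}$ at $x$, with $V=\{x_1=0\}$ if $x\in V$. Up to a unit,
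\[\Omega=dx_1\wedge\dots\wedge dx_{m-1}\ \text{ if }x\notin V,\qquad
\Omega=\frac{dx_1}{x_1}\wedge dx_2\wedge\dots\wedge dx_{m-1}\ \text{ if }x\in V.\]
Hence $A\ge0$ by \eqref{eq:forms}.

Call an index $i$ \emph{allowed} if $x\notin V$ or $i\ge2$. Let $F\in\mathcal O_{Z,x}$ and let $i$ be allowed. Replacing $dx_i$ by $dF$ in the expression above multiplies it by $\partial F/\partial x_i$. So \eqref{eq:forms} gives
\begin{equation}\label{eq:partial}
\delta(F)\ge\delta(\partial F/\partial x_i)-A.
\end{equation}
Choose $j$ with $u_j(x)\ne0$. Then $\delta(u_j)=\alpha$. Put $F=h/u_j^{\deg h}$. Let $o$ be the order at $x$ of $F$ if $x\notin V$, and of $F|_V\neq0$ if $x\in V$. Some partial derivative of $F$ of order $o$ in the allowed variables is a unit. Iterating \eqref{eq:partial}, we get $\delta(F)\ge-oA$.

The multiplicity $o$ does not exceed the degree, in the Segre embedding, of the divisor of $h$ on $Z$, respectively on $V$. In both cases this degree is
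\[\deg h\cdot L_1(L_1+L_2)^{2m-3}=C\deg h.\]
This proves \eqref{eq:Izumi} in case (D).

In case (C), the $\Gamma$-invariance of $\delta$ gives $\delta(u_i)=\alpha$ for all $i$. So the centre of $-\delta$ on $\PP^{m-1}$ lies in $\{f\ne0\}$, and we can choose $x$ in this open set. The same argument applies, with all indices allowed and with $o\le\deg h$.
\end{proof}

\subsection{The roots of an invariant}
Let $F\in R_0$ be homogeneous for the weight $\lambda$, and suppose that $d=\deg_zF>0$. Write
\begin{equation}\label{eq:roots}
F=c\prod_{\nu=1}^d(z-\varphi_\nu),
\end{equation}
where $c\in\kk(u)$ is homogeneous and the $\varphi_\nu$ are algebraic over $\kk(u)$. The multiset of roots is homogeneous of degree $\kappa=(1+\lambda)/N$: the substitution $u\mapsto\tau u$ multiplies it by $\tau^\kappa$.

Choose $s\in\bar L$ with $s^N=f$. Since $v=(z/s)^N\mu(u)$, the element $F$ is a polynomial in $z/s$ with coefficients in $\kk[u,s]$. Its leading coefficient is $cs^d$ and its roots are the $\varphi_\nu/s$. Gauss's lemma, applied to each valuation ring containing $\kk[u,s]$, shows that
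\begin{equation}\label{eq:integral}
cs^d\prod_{\nu\in I}(\varphi_\nu/s)\quad\text{is integral over $\kk[u]$ for every }I\subset\{1,\dots,d\}.
\end{equation}

A \emph{matching of size} $j\ge0$ is a set of $j$ disjoint ordered pairs of indices $(\nu,\nu')$ with $\varphi_\nu\ne\varphi_{\nu'}$.

\begin{prop}\label{prop:key}
Suppose that $F\in\ker D$ and that its roots admit a matching of size $j$. Then
\[\deg c+j\kappa<0.\]
\end{prop}

\begin{proof}
Let $\cS$ be the set of all matchings of size $j$. Put
\[\Delta_S=c\prod_{(\nu,\nu')\in S}(\varphi_\nu-\varphi_{\nu'})\quad(S\in\cS),\qquad Q=\prod_{S\in\cS}f^{d-j}\Delta_S^N.\]
The element $Q$ is nonzero and Galois invariant over $\kk(u)$. By \eqref{eq:integral}, each $s^{d-j}\Delta_S$ is integral over $\kk[u]$. Hence $Q\in\kk[u]$. It is homogeneous, with
\[\deg Q=|\cS|\bigl(m(d-j)+N(\deg c+j\kappa)\bigr).\]

We first bound $\delta(Q)$ from above. For a matched pair, Lemma \ref{lem:radius} gives
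\[\delta(\varphi_\nu-\varphi_{\nu'})\le\max\{\delta(z-\varphi_\nu),\delta(z-\varphi_{\nu'})\}\le\delta(z-\varphi_\nu)+\delta(z-\varphi_{\nu'})-(1+A).\]
For each of the $d-2j$ unmatched indices it gives $0\le\delta(z-\varphi_\nu)-(1+A)$. We add these inequalities and use $\delta(F)=0$. The result is $\delta(\Delta_S)\le-(d-j)(1+A)$. Thus
\begin{equation}\label{eq:upper}
\frac{\delta(Q)}{|\cS|(d-j)}\le\delta(f)-N(1+A).
\end{equation}

Now suppose that $\deg c+j\kappa\ge0$. Then $\deg Q\ge|\cS|\,m(d-j)>0$. Since $\delta(Q)\ge0$, Lemma \ref{lem:Izumi} gives
\[\frac{\delta(Q)}{|\cS|(d-j)}\ge\frac{m\,\delta(Q)}{\deg Q}\ge\delta(f)-mCA.\]
Together with \eqref{eq:upper} this yields $N(1+A)\le mCA$. This is impossible, because $N\ge mC$ and $A\ge0$.
\end{proof}

\begin{cor}\label{cor:vertex}
If a nonzero element of $\ker D$ is bihomogeneous of bidegree $(a,b)$, then $ab=0$.
\end{cor}

\begin{proof}
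If $b>0$, then Proposition \ref{prop:key} with $j=0$ gives $a-b=\deg c<0$. Symmetrically, $a>0$ implies $b<a$.
\end{proof}

\section{$\Ga$-actions and the amalgam structure}\label{sec:amalgam}

\begin{nota}
A subalgebra $\Lambda\subset R$ is \emph{admissible} if it is the kernel of a nonzero LND commuting with $\Gamma$. For example, $\kk[u]$ and $\kk[v]$ are admissible. The normalizer $G$ of $\Gamma$ in $\Aut(Y)$ permutes the admissible subalgebras. Let $\hat H\subset G$ be the stabilizer of the unordered pair $\{\kk[u],\kk[v]\}$. Let $\hat H^+\subset\hat H$ be the subgroup that preserves each member of the pair.
\end{nota}

\begin{thm}\label{thm:G}
\leavevmode
\begin{enumerate}
\item[$(a)$] Every admissible subalgebra is mapped to $\kk[u]$ or to $\kk[v]$ by an element of $E$.
\item[$(b)$] $E=U_1*U_2$ and $G=E\rtimes\hat H$.
\item[$(c)$] Every element of $\hat H$ sends $(u,v,z)$ to $(\alpha u,\beta v,\gamma z)$ or to $(\alpha v,\beta u,\gamma z)$, where $\alpha,\beta,\gamma$ are invertible affine maps. In particular, $\hat H$ is a linear algebraic group.
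\end{enumerate}
\end{thm}

We prepare the proof with three statements. The first says that the Newton polygon of an invariant is a triangle.

\begin{lem}\label{lem:triangle}
Let $\Lambda$ be admissible and $F\in\Lambda\setminus\kk$. Put $a=a(F)$ and $b=b(F)$.
\begin{enumerate}
\item[$(a)$] If $a>0$, then $F$ has a term of bidegree $(a,0)$. If $b>0$, then $F$ has a term of bidegree $(0,b)$. In particular, $a$ and $b$ are integers. Moreover, $\wt_\lambda F=\max\{a,\lambda b\}$ for all $\lambda$.
\item[$(b)$] The \emph{slope} $\rho(\Lambda):=a/b\in[0,\infty]$ does not depend on $F$. It equals $\infty$ only for $\Lambda=\kk[u]$, and $0$ only for $\Lambda=\kk[v]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\Lambda=\ker D$, where $D$ commutes with $\Gamma$. For each $\lambda$, the leading part of $D$ is a nonzero LND of the associated graded algebra $R_0$. It commutes with $\Gamma$ and annihilates $F_\lambda$. For all but finitely many $\lambda$, the element $F_\lambda$ is bihomogeneous. By Corollary \ref{cor:vertex} its bidegree then lies on a coordinate axis.

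For small $\lambda$ the first coordinate of this bidegree is $a$, and for large $\lambda$ the second is $b$. This gives the required terms. It also gives the formula for $\wt_\lambda F$ for almost all $\lambda$, and hence for all $\lambda$ by continuity.

(b) Suppose that $F,F'\in\Lambda\setminus\kk$ give different ratios. Take $\lambda$ strictly between them. Then (a) yields $\wt_\lambda(FF')<\wt_\lambda F+\wt_\lambda F'$, a contradiction.

If the slope is $\infty$, then $\Lambda\subset\kk[u]$. Equality holds because $\Lambda$ has transcendence degree $m$ and is algebraically closed in $R$. The case of slope $0$ is symmetric.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $\Lambda$ be admissible with $1\le\rho(\Lambda)<\infty$. Then there is $\psi\in U_1$ such that $a(\psi F)<a(F)$ and $b(\psi F)=b(F)$ for all $F\in\Lambda\setminus\kk$.
\end{prop}

\begin{proof}
The group $U_1$ preserves $b(\cdot)$. So by Lemma \ref{lem:triangle}(b) it suffices to lower $a(F)$ for a single $F$. Taking the product over a $\Gamma$-orbit and squaring, we may assume that $F$ is $\Gamma$-invariant and that $d=Nb$ is even, where $b=b(F)$. Put $a=a(F)$ and $\lambda=a/b$, so that $\kappa=(a+b)/d$.

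The leading form $F_\lambda$ has terms of bidegrees $(a,0)$ and $(0,b)$. Factor it as in \eqref{eq:roots}. Then no root is zero, and $\deg c=-b$. By \eqref{eq:integral}, $c_1=cf^b$ is a polynomial. Its degree is $(m-1)b$.

\medskip\noindent{\bf Claim 1.} \emph{$F_\lambda$ has a root $q\in\kk(u)$ of multiplicity $r>(N-1)b$. This root is homogeneous of degree $\kappa$, and $\sigma(q)=\zeta q$ in case {\rm(C)}.}

\medskip\noindent\emph{Proof of Claim 1.} Take a matching of maximal size $j$. As in Lemma \ref{lem:triangle}, $F_\lambda$ is annihilated by a nonzero LND of $R_0$ commuting with $\Gamma$. Proposition \ref{prop:key} gives
\[j<\frac b\kappa=\frac{db}{a+b}\le\frac d2.\]
So at least two indices are unmatched. By maximality, all unmatched roots have the same value $q$. Every matched pair contains a root equal to $q$. Indeed, otherwise we could match its two members with two unmatched indices and enlarge the matching. Thus $q$ has multiplicity $r=d-j>d/2$.

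No other root has this multiplicity. Hence $q$ is Galois invariant, so $q\in\kk(u)$. For the same reason $q$ is homogeneous of degree $\kappa$. In case (C), the factor $\sigma(z-q)=\zeta z-\sigma(q)$ of $F_\lambda$ must be proportional to $z-q$. Finally, since $q\neq0$, the number $\kappa$ is a positive integer. So $j<b$ and $r>(N-1)b$. \qed

\medskip\noindent{\bf Claim 2.} \emph{$q\in f\,\kk[u]$.}

\medskip\noindent\emph{Proof of Claim 2.} By \eqref{eq:integral}, the element $c_1(q/s)^r$ is integral over $\kk[u]$. So for every irreducible $\pi\in\kk[u]$ we have
\[\ord_\pi c_1\ge r\Bigl(\frac{\ord_\pi f}N-\ord_\pi q\Bigr).\]
If $\ord_\pi q<0$, then $\deg c_1\ge r>(m-1)b$, which is false. Thus $q$ is a polynomial.

By Claim 1 and Lemma \ref{lem:R0}(a), $q$ has the same order along all irreducible factors of $f$. If this order were $0$, we would get
\[(m-1)b=\deg c_1\ge\frac{mr}N>mb\Bigl(1-\frac1N\Bigr)\ge(m-1)b,\]
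since $N\ge m$. Hence $f$ divides $q$. \qed

\medskip
Write $q=fh$ and put $\psi=\exp(hD_1)$. By Claim 1, $\psi\in U_1$. By Lemma \ref{lem:triang}(b), $\wt_\lambda\psi F=a$ and $(\psi F)_\lambda=F_\lambda(u,z+q)$. The latter polynomial vanishes at $z=0$. So $\psi F$ has no term of bidegree $(a',0)$ with $a'\geq a$. Lemma \ref{lem:triangle}(a), applied to $\psi\Lambda$, now gives $a(\psi F)<a$.
\end{proof}

\begin{lem}\label{lem:pingpong}
If $\Lambda$ is admissible with $\rho(\Lambda)\le1$, and $\psi\in U_1\setminus\{1\}$, then $1<\rho(\psi\Lambda)<\infty$.
\end{lem}

\begin{proof}
We use the notation of Lemma \ref{lem:triang}(b). Note that $\lambda\ge Nm-1>1$. Let $F\in\Lambda\setminus\kk$ and $b=b(F)>0$. By Lemma \ref{lem:triangle}(a), $F_\lambda$ has bidegree $(0,b)$, so $F_\lambda=cz^{Nb}$. Then $(\psi F)_\lambda=c(z+f\bar h)^{Nb}$ has a term of bidegree $(\lambda b,0)$. On the other hand, $b(\psi F)=b$.
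\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
(a) Fix $F\in\Lambda\setminus\kk$. As long as the slope is neither $0$ nor $\infty$, Proposition \ref{prop:reduction} or its symmetric counterpart lowers the positive integer $a(F)+b(F)$. So the process ends at $\kk[u]$ or $\kk[v]$.

(b) Consider a nonempty alternating word in $U_1\setminus\{1\}$ and $U_2\setminus\{1\}$. By symmetry, assume that its rightmost letter lies in $U_1$. By Lemma \ref{lem:pingpong} and its counterpart, the word sends $\kk[v]$ to a subalgebra of finite nonzero slope. So the word does not belong to $\hat H$. Hence $E=U_1*U_2$ and $E\cap\hat H=1$. By Lemma \ref{lem:triang}(a), $\hat H$ normalizes $E$.

Let $\phi\in G$. By (a), after multiplying $\phi$ by an element of $E$ we may assume that $\phi(\kk[u])$ is $\kk[u]$ or $\kk[v]$. The two cases are treated alike, and we consider the first. Then $\phi$ extends to an automorphism of $\kk(u)[z]$ preserving $\kk(u)$. So it preserves $b(\cdot)$, and $b(\phi(v_1))=1$. Therefore the slope of $\phi(\kk[v])$ is the integer $a(\phi(v_1))$. If this integer is positive, Proposition \ref{prop:reduction} lowers it by means of an element of $U_1$, which fixes $\kk[u]$. After finitely many steps the slope is $0$, and we arrive at an element of $\hat H$. Thus $G=E\hat H$.

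(c) An element of $\hat H$ preserves or exchanges the functions $a(\cdot)$ and $b(\cdot)$. The elements $F$ with $(a(F),b(F))$ bounded by $(1,0)$, by $(0,1)$ and by $(1/N,1/N)$ are the affine functions of $u$, of $v$ and of $z$, respectively.
\end{proof}

\section{Geometry of the two series}\label{sec:geometry}

\subsection{The cyclic series}
In this subsection the data are of type (C).

\begin{prop}\label{prop:cyclic}
\leavevmode
\begin{enumerate}
\item[$(a)$] The variety $Y$ is smooth and $\Gamma$ acts freely on it. The quotient $X$ is smooth and rational.
\item[$(b)$] We have $\Aut(X)=G/\Gamma$. Every LND of $\kk[X]$ extends to an LND of $R$ commuting with $\Gamma$.
\item[$(c)$] The group $E$ is transitive on $Y$. Hence $X$ is flexible.
\end{enumerate}
\end{prop}

\begin{proof}
(a) At any point of $Y$ at most one of the $p_i(z)$ vanishes, and then $p_i'(z)\ne0$. The Jacobian criterion shows that the projection $u\colon Y\to\AA^m$ is smooth. Its image consists of the points with at most one zero coordinate. By Remark \ref{rem:data}.2, $\Gamma$ acts freely. Finally, the cyclic group $\Gamma$ acts linearly on the generators of $\kk(Y)=\kk(u,z)$, so its field of invariants is rational.

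(b) We check that $Y$ is simply connected. Let $Y'\to Y$ be a connected finite \'etale cover. The generic fibre of $u$ is an affine line. So $\kk(Y')=K'(z)$ for a finite extension $K'/\kk(u)$. The map $u$ is smooth and its image has complement of codimension two. Hence $K'$ is unramified over every prime divisor of $\AA^m$. By purity of the branch locus, $K'=\kk(u)$.

Thus $Y\to X$ is the universal cover, and $\Aut(X)=G/\Gamma$. Since the cover is \'etale, a derivation of $\kk[X]$ extends uniquely to $R$, and the extension commutes with $\Gamma$. By Vasconcelos's theorem \cite{Vas69}, local nilpotency passes to integral extensions of domains in characteristic zero.

(c) By Remark \ref{rem:data}.2, each nonzero point of $\AA^m$ admits a semi-invariant of any given character that does not vanish there. So the orbits of $U_i$ on $Y$ are those of $\exp(\kk D_i)$.

Fix $z_0$ with $\prod p_i(z_0)\ne0$. Every $E$-orbit meets $Y_0=\{z=z_0\}$. This is clear for a point with $f\ne0$ or $g\ne0$, since $D_1z=f$ and $D_2z=g$. At any other point, $u_i=v_i=0$ for one index $i$, and the other $u_j,v_j$ are nonzero. There $D_1v_i=p_i'(z)\prod_{j\ne i}u_j\ne0$, so the flow of $D_1$ moves the point into $\{g\ne0\}$.

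The coordinates $u$ identify $Y_0$ with $\Gm^m$. Let $z_1$ satisfy $\prod p_i(z_1)\neq0$. Move from $z_0$ to $z_1$ keeping $u$ fixed, and return keeping $v$ fixed. This multiplies $u_i$ by $p_i(z_0)/p_i(z_1)$. As $z_1$ varies, these multipliers trace an irreducible curve through the unit of $\Gm^m$. So they generate a closed subgroup. The $p_i$ are nonconstant and pairwise coprime, so no nontrivial character is constant on the curve. Hence the subgroup is $\Gm^m$, and $Y_0$ lies in a single orbit.
\end{proof}

\begin{prop}\label{prop:H-cyclic}
The group $\hat H$ is solvable, with neutral component
\[\{(u,v,z)\mapsto(tu,t^{-1}v,z)\mid t\in\Gm\}.\]
We have $\hat H\ne\hat H^+$ if and only if $m=2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:triang}(a), conjugation by $\phi\in\hat H$ preserves or exchanges the lines $\kk D_1$ and $\kk D_2$. Since $\phi(z)$ is affine in $z$, it follows that $\phi$ preserves or exchanges $\kk f$ and $\kk g$. So its action on $z$ permutes the roots of $fg=\prod p_i(z)$. Thus $\hat H$ acts on $z$ through a finite cyclic group.

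If $\phi\in\hat H^+$, then $\phi$ permutes the $u_i$ up to scalars, and likewise the $v_i$. If moreover $\phi(z)=z$, the equations force $\phi(u_i)=t_iu_i$ and $\phi(v_i)=t_i^{-1}v_i$. Hence $\hat H$ is solvable. Its neutral component consists of such diagonal maps and centralizes $\Gamma$, which means that all $t_i$ are equal.

For $m=2$, the involution $u\leftrightarrow v$ conjugates $\sigma$ to $\sigma^{-1}$. Conversely, let $\phi\in\hat H\setminus\hat H^+$ and $\phi\sigma\phi^{-1}=\sigma^j$. Evaluating at $\phi(z)$ gives $j\equiv1\bmod m$. Evaluating at $\phi(f)\in\kk g$ then gives $\xi^m=\xi^{-m}$. So $m=2$.
\end{proof}

\begin{rem}
The passage to the quotient by $\Gamma$ is essential. The variety $Y$ itself has the automorphisms $u_i\leftrightarrow v_i$, one for each $i$. They produce an LND that annihilates $u_1v_2$, for which the conclusion of Lemma \ref{lem:triangle} fails.
\end{rem}

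\subsection{The determinantal series}\label{ss:det}
Here the data are of type (D), so $X=Y$ and $G=\Aut(X)$.

\begin{prop}\label{prop:det}
The variety $X$ is smooth, rational and factorial. The group $\SAut(X)=E$ acts infinitely transitively on an open subset whose complement has codimension at least two.
\end{prop}

\begin{proof}
We have $\kk(X)=\kk(u,z)$. Let the non-leading coefficients of $p$ vary. The total space of the resulting family is an affine space, because \eqref{eq:main} can be solved for the constant term of $p$. By generic smoothness, a general member is smooth.

The ring $R[1/\tilde f]=\kk[u,z][1/\tilde f]$ is factorial. By Nagata's criterion, it suffices to show that $\tilde f$ is prime in $R$. The hypersurface $W=\{\tilde f=0\}\subset\AA^m$ is integral. So on a smooth dense open subset $W^\circ$ the matrix $M(u)+\ell'$ has corank one, and its left kernel is spanned by a nowhere vanishing regular row $y(u)$. The direction of $y(u)$ is not constant. Otherwise a fixed combination of the rows would vanish on $W$. Being affine in $u$, it would vanish identically, contrary to $\tilde f\ne0$.

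In the total space of the family, the divisor $\{\tilde f=0\}$ is irreducible. A dimension count then shows that, for general $p$, every component of $\{\tilde f=0\}\subset X$ meets the preimage of $W^\circ$. Over $W^\circ$ this scheme is an $\AA^1$-bundle over the divisor
\[\{y(u)\cdot(p(z)-\ell(u))=0\}\subset W^\circ\times\AA^1.\]
This is a general member of a linear system containing all the $y_i(u)$ and $y_i(u)z$. The system is free from base points, and the image of the associated map has dimension at least two. By Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jou83}, the divisor is integral. Hence $\{\tilde f=0\}$ is an irreducible and generically reduced divisor on the smooth variety $X$. So $\tilde f$ is prime.

By Theorem \ref{thm:G}(a) and Lemma \ref{lem:triang}(a), $\SAut(X)=E$. The regular $E$-invariants form the algebra $\kk[u]\cap\kk[v]=\kk$. Since $R$ is factorial, an $E$-invariant prime divisor would be defined by a nonconstant regular invariant. So there is no such divisor. Consequently there is no nonconstant rational invariant. By \cite[Proposition~5.1 and Theorem~2.2]{AFKKZ13}, $\SAut(X)$ then has an open orbit and is infinitely transitive on it. The complement of this orbit contains no divisor.
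\end{proof}

\begin{prop}\label{prop:H-det}
The group $\hat H^+$ embeds in $\Gm$. Suppose in addition that $\ell$ is not of the form $B(\cdot,w)$ with $w\in\kk^m$. Then $\hat H^+=1$, and moreover:
\begin{enumerate}
\item[$(a)$] if $\ell'=0$, then $\hat H=1$;
\item[$(b)$] if $B$ is symmetric and $\ell'=\ell$, then $\hat H$ is generated by the involution $u\leftrightarrow v$.
\end{enumerate}
\end{prop}

\begin{proof}
Take an element of $\hat H$, written as in Theorem \ref{thm:G}(c). By $(*)$ and Lemma \ref{lem:basis}, the linear relations in $R$ among the monomials of bidegree at most $(1,1)$ are spanned by the $m$ defining equations. So our element transforms $\Phi-p$ into $\Theta\cdot(\Phi-p)$ for some $\Theta\in\GL(m,\kk)$. In particular, $\gamma$ preserves the span of $1,p_1,\dots,p_m$.

For general $p$ these polynomials are linearly independent. Their span contains a general polynomial of degree $N-m+1$, and it is the only one of this degree up to scaling and adding a constant. The map $\gamma$ permutes its $N-m\ge3$ critical points, which are in general position. Hence $\gamma=\mathrm{id}$ and $\Theta=1$. So our element preserves $\Phi$.

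Let $\alpha_0,\beta_0$ be the linear parts of $\alpha,\beta$, and let $u^0,v^0$ be their translation parts. Assume first that the element lies in $\hat H^+$. Then $B(\alpha_0u,\beta_0v)=B(u,v)$. Choose an eigenvalue $t$ of $\alpha_0$, and put $S=\alpha_0-t$ and $S'=\beta_0^{-1}-t$. Then $B(Su,v)=B(u,S'v)$. Since $f$ and $g$ are nonzero, $S=0$ if and only if $S'=0$.

Suppose that both are nonzero. Then $\PP(\ker S)\times\PP(\im S')$ is a nonempty subset of $V$. It is a proper subset by Lemma \ref{lem:R0}(a). Comparing dimensions gives $\rk S'<\rk S$. The same argument for $\PP(\im S)\times\PP(\ker S')$ gives the opposite inequality. This contradiction shows that $\alpha_0=t$ and $\beta_0=t^{-1}$.

The linear terms of $\Phi$ now give
\[t\bigl(B(u,v^0)+\ell(u)\bigr)=\ell(u),\qquad t^{-1}\bigl(B(u^0,v)+\ell'(v)\bigr)=\ell'(v).\]
If $t=1$, then $u^0=v^0=0$. So $t$ defines an embedding of $\hat H^+$ in $\Gm$. Under the assumption on $\ell$, the first equation forces $t=1$. This proves $\hat H^+=1$ and (b).

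Finally, let $\ell'=0$ and suppose that $\Phi(\alpha v,\beta u)=\Phi(u,v)$. Then $B(\alpha_0v,\beta_0u)=B(u,v)$ and $\ell(u)=B(u^0,\beta_0u)=B(u,\alpha_0^{-1}u^0)$. This contradicts the assumption on $\ell$ and proves (a).
\end{proof}

\section{Borel subgroups}\label{sec:Borel}

Let $X$ belong to either series. Put $H=\hat H/\Gamma$ and $H^+=\hat H^+/\Gamma$, and let $T$ be the neutral component of $H$. We set
\[\cB_i=U_i\rtimes T\ \subset\ \cN_i=U_i\rtimes H^+.\]
We need the following result of Cantat, Kraft, Regeta and van Santen.

\begin{thm}[{\cite[Corollary~B]{CKRvS26}}]\label{thm:CKRvS}
Let $S$ be a closed connected solvable group of automorphisms of an affine variety. Then the unipotent elements of $S$ form a normal subgroup $S_{\mathrm u}$, and $S$ is the semidirect product of $S_{\mathrm u}$ and an algebraic torus.
\end{thm}

We also use standard facts about the free product $E=U_1*U_2$, see \cite{Ser03}. The two factors are not conjugate, and distinct conjugates of factors meet trivially. Each factor is its own normalizer and is the centralizer of any of its nontrivial elements. Since the factors are abelian and torsion-free, Kurosh's theorem shows that a subgroup of $E$ is abelian or contains a non-abelian free group.

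\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertions (a) and (b) follow from Theorem \ref{thm:G}, Lemma \ref{lem:triang}(a), and Propositions \ref{prop:cyclic}(b), \ref{prop:H-cyclic} and \ref{prop:H-det}. They imply that $\Aut(X)$ permutes the $E$-conjugates of $U_1$ and $U_2$, and that the normalizer of $U_i$ is $\cN_i$. So $\cN_i$ contains the normalizer of every nontrivial subgroup of $U_i$.

(c) Let $S$ be a connected solvable subgroup. Passing to the closure, we may apply Theorem \ref{thm:CKRvS}. We claim that, up to conjugation, $S$ normalizes a nontrivial subgroup of some $U_i$.

If $S_{\mathrm u}\ne1$, take the last nontrivial term of its derived series. It is abelian and normal in $S$. By (b), each of its elements lies in a conjugate of a factor of $E$. Since these elements commute, they all lie in the same conjugate.

If $S_{\mathrm u}=1$, then $S$ is a torus. Decompose a nonzero LND of $\kk[X]$ into weight components. The component at a vertex of the convex hull of the weights is an LND. So $S$ normalizes a $\Ga$-subgroup, and (b) applies. The claim is proved.

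Thus we may assume $S\subset\cN_i$. The group $S$ is generated by divisible subgroups, and $\cB_i$ is normal of finite index in $\cN_i$. Hence $S\subset\cB_i$.

The group $\cB_i$ is itself connected and solvable. Let $S\supset\cB_i$ be closed, connected and solvable. By the above, $S$ normalizes a conjugate $U'$ of a factor. Then $U_i\subset S\cap E\subset U'$, so $U'=U_i$. As before, this gives $S\subset\cB_i$. Hence $\cB_i$ is a Borel subgroup.

(d) Since $U_i=\cB_i\cap E$, the normalizer of $\cB_i$ is $\cN_i$, which is solvable. Let $S\supset\cN_i$ be solvable. Then $S\cap E$ is abelian and contains $U_i$, so it equals $U_i$. Hence $S$ normalizes $U_i$, and $S=\cN_i$.

Finally, suppose that a subgroup $S$ contains no non-abelian free group. Then $S\cap E$ is abelian, and $S/(S\cap E)$ embeds in the solvable group $H$. So $S$ is solvable.
\end{proof}

\begin{rem}\label{rem:species}
The group $\Aut(X)$ acts on the Bass--Serre tree of $U_1*U_2$. This gives
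\[\Aut(X)=\cN_1*_{H^+}\cN_2\ \text{ if }H=H^+,\qquad\Aut(X)=\cN_1*_{H^+}H\ \text{ if }H\ne H^+.\]
In the first case $\cB_1$ and $\cB_2$ are not conjugate, since $U_1$ and $U_2$ are not conjugate in $E$. In the second case, an element of $H\setminus H^+$ exchanges them. These two cases correspond to the two kinds of toric surfaces in \cite[Theorem~1.1]{AZ25}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
Take $m=n-1$ and a general polynomial $P$ of degree $N\ge m$. These are cyclic data. The assertions follow from Propositions \ref{prop:cyclic} and \ref{prop:H-cyclic} and Remark \ref{rem:species}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Take $m=n-1$, a vector $e\neq0$ and a general symmetric $B$. Since $m^2>m$, we can choose $\ell$ not of the form $B(\cdot,w)$. Let $p$ be general of degree $N\ge mC$ with leading coefficient $e$. Define $X_n$ by $\ell'=0$, and $X_n'$ by $\ell'=\ell$.

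By Proposition \ref{prop:H-det}, $H=1$ for $X_n$. For $X'_n$, the group $H\simeq\ZZ/2\ZZ$ exchanges $U_1$ and $U_2$. In both cases $\cB_i=\cN_i=U_i$. So (a) and (c) follow from Theorem \ref{thm:main} and Remark \ref{rem:species}. Proposition \ref{prop:det} gives (b), as well as smoothness, rationality and factoriality.

By Theorem \ref{thm:main}(d), the Borel subgroups are self-normalizing and maximal solvable. They are divisible, so they have no proper subgroup of finite index. Conversely, by Kurosh's theorem, a solvable subgroup that is not conjugate into some $U_i$ is isomorphic to $\ZZ$, $\ZZ/2\ZZ$ or $\ZZ/2\ZZ*\ZZ/2\ZZ$. Each of these has a proper subgroup of finite index. This proves (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Each $U_i$ is a $\kk$-vector space of countably infinite dimension. So it is isomorphic to $\kk$ as a $\QQ$-vector space. This gives the first assertion.

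Since $\Aut(X_n)$ is torsion-free, its algebraic subgroups are connected and unipotent. By Theorem \ref{thm:main}(c), they are exactly the conjugates of the finite-dimensional subspaces of $U_1$ and $U_2$. Therefore any $\kk$-linear isomorphisms between the factors, for two values of $n$, induce an isomorphism with the required property.
\end{proof}

\end{document}
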